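\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ {\sc Step #1}. #2\\}

\title[First-order reduction of a singular Cucker-Smale model]{A short proof of the first-order reduction for a kinetic Cucker-Smale model with singular matrix-valued communication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Peszek and Poyato proved that, under a moment condition, the kinetic Cucker-Smale equation with weakly singular Hessian communication has the same measure solutions as a Kuramoto-type equation of first order, up to a change of variables. We give a short proof of this theorem. Along the trajectories of the first-order equation, difference quotients in time satisfy an exact alignment law, and one passage to the limit in this law yields both the energy estimate and the second-order equation. Particle approximation, mean-field limits and uniqueness theory are not needed. The moment condition disappears from this implication and is weakened in the converse one.
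\end{abstract}

\maketitle

\section{Introduction}

The Cucker-Smale (CS) model \cite{CS} describes agents that adjust their velocities to those of their neighbors. In the variant with matrix-valued communication \cite{K,ST}, the adjustment is weighted by the Hessian of a potential. We deal with the weakly singular potential
\[
W(x)=\frac{|x|^{2-\alpha}}{(2-\alpha)(1-\alpha)},\qquad x\in\RR^d,\quad \alpha\in(0,1),
\]
whose Hessian is comparable to the weight $\phi(|x|):=|x|^{-\alpha}$. The distribution $f_t(x,v)$ of positions and velocities then obeys
\begin{equation}\label{second}
\partial_tf+v\cdot\nabla_xf+\divop_v\Big(f\int_{\RR^{2d}}D^2W(x-x')(v'-v)\,df_t(x',v')\Big)=0 .
\end{equation}
For $d=1$ this is the usual kinetic CS equation with weight $\phi$. The purpose of this note is to simplify the proof, given by {\sc Peszek} and {\sc Poyato} in \cite{PP}, that \eqref{second} can be integrated once in time at the level of measure solutions.

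\subsection{Main result}

Let $\rho_t$ be the $x$-marginal of $f_t$. Formally, $\omega=v+\nabla W*\rho_t(x)$ is constant along the characteristics of \eqref{second}, so the distribution $\mu_t$ of $(x,\omega)$ should solve the Kuramoto-type equation
\begin{equation}\label{first}
\partial_t\mu+\divop_x\big((\omega-\nabla W*\rho_t(x))\,\mu\big)=0 .
\end{equation}
The two descriptions are linked by the mutually inverse maps
\[
\cT^{1\to2}[\rho](x,\omega):=(x,\omega-\nabla W*\rho(x)),\qquad
\cT^{2\to1}[\rho](x,v):=(x,v+\nabla W*\rho(x)),
\]
which leave the $x$-marginal unchanged. Put $p:=\frac{2-3\alpha}{1-\alpha}$.

\begin{theo}[Equivalence]\label{main}
Let $T>0$ and $\alpha\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $\boldsymbol\mu$ solves \eqref{first} in the sense of Definition \ref{D1}, then $f_t=(\cT^{1\to2}[\rho_t])_\#\mu_t$ solves \eqref{second} in the sense of Definition \ref{D2}.
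\item Let $\boldsymbol f$ solve \eqref{second} in the sense of Definition \ref{D2}, and set $\mu_t=(\cT^{2\to1}[\rho_t])_\#f_t$. If
\begin{equation}\label{cond}
\int_0^T\int_{\{\omega\neq\omega'\}}|\omega-\omega'|^{p}\,d(\mu_t\otimes\mu_t)\,dt<\infty,
\end{equation}
then $\boldsymbol\mu$ solves \eqref{first} in the sense of Definition \ref{D1}, and its $\omega$-marginal $\nu$ is a probability measure independent of time.
\end{enumerate}
\end{theo}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.1]{PP}. There, both implications are proved under the hypothesis
\begin{equation}\label{oldcond}
\sup_{t\in[0,T]}\int_{\RR^{4d}}|\omega-\omega'|^p\,d(\mu_t\otimes\mu_t)<\infty,
\end{equation}
written in terms of $\nu$ for (i) and in terms of $f_t$ for (ii). Clearly \eqref{oldcond} implies \eqref{cond}. For $\alpha\le\frac23$ we have $0\le p<2$, and both conditions follow from the bounds on second moments proved below. For $\alpha>\frac23$, condition \eqref{oldcond} rules out atoms of $\nu$, and hence empirical measures, whereas (i) carries no restriction. We do not know whether \eqref{cond} can be dropped from (ii).
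\end{rem}

We now place the theorem and its proof among earlier results.

\subsubsection*{Singular communication and first-order reductions}
Particles with a weakly singular weight can collide and stick together \cite{P}. Measure solutions of the scalar kinetic model were constructed in \cite{MP} for $\alpha<\frac12$. The first-order reduction was applied on the line in \cite{HKPZ,CZ}, and to regular Hessian weights in \cite{K}. Equation \eqref{first} is studied as a gradient flow in \cite{PP1}. For the hydrodynamic counterpart of the reduction see \cite{CPSZ,WZ}, and for a Lagrangian treatment of alignment with bounded weights see \cite{CCT}.

\subsubsection*{Comparison with the original proof}
Most of the work in \cite{PP} goes into (i). The energy inequality is first proved for particles, by following their collisions and sticking times. It is carried over to general solutions by a mean-field limit, the lower semicontinuity of the dissipation, and the uniqueness theorem of \cite{PP1}. The weak formulation is then derived separately by smoothing $W$, and this is where \eqref{oldcond} enters.

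We replace all these steps by one identity. We keep $W$ as it is and use $(X_{t+h}-X_t)/h$ in place of the velocity of a trajectory $X$. This quotient is differentiable even at collisions, and it satisfies an exact version of \eqref{second} (Lemma \ref{L-identity}). The test function $|v|^2$ in this identity provides the bound needed to let $h\to0$ for every test function.

The ingredients are classical. Comparing a solution with its time shift is standard for monotone evolution equations \cite{B}. Estimating difference quotients of $|y|^{-\alpha/2}y$ is borrowed from the regularity theory of the $(2-\alpha)$-Laplacian \cite{AF,L}. The trajectories come from the superposition principle, as they do in \cite[Corollary A.3 and Proposition 2.8]{PP}. For (ii) we keep the cut-offs and the smoothed change of variables of \cite[Propositions 2.5 and 4.6]{PP}, and we shorten the domination argument. No result of \cite{PP} or \cite{PP1} is used.

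Section \ref{S-prelim} recalls the weak formulations and introduces the trajectories. Section \ref{S-energy} contains the identity and its energy estimate, and Section \ref{S-proof} the proof of Theorem \ref{main}. The appendices give elementary inequalities for $W$ and the statement of the superposition principle.

\subsection*{Notation}
We write $\cP_2$ for the probability measures with finite second moment. Narrow convergence means convergence against bounded continuous functions. A prime marks a second copy of the variables, and $\Delta:=\{(x,v)=(x',v')\}\subset\RR^{4d}$. We set $\phi(0):=+\infty$. The constant in $A\lesssim B$ may depend on $\alpha$, $d$, $T$, the solution and a fixed test function, but never on the parameters $h,\eps,R$ or on the variables of integration. Finally,
\[
\Phi(y):=|y|^{-\alpha/2}y\quad(\Phi(0):=0),\qquad W_\eps(y):=\frac{(|y|^2+\eps^2)^{1-\alpha/2}}{(2-\alpha)(1-\alpha)}\quad(\eps\ge0).
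\]

\section{Preliminaries}\label{S-prelim}

\subsection{Weak formulations}
The notions of solution are those of \cite[Definitions 2.2 and 2.6]{PP}.

\begin{defi}[Solutions of \eqref{second}]\label{D2}
A narrowly continuous curve $\boldsymbol f=(f_t)_{t\in[0,T]}$ of probability measures on $\RR^{2d}$, with $f_0\in\cP_2$, solves \eqref{second} if $\sup_t\int|x|^2\,df_t<\infty$,
\begin{equation}\label{energy}
\int|v|^2\,df_T+\int_0^T\int_{\RR^{4d}\setminus\Delta}\phi(|x-x'|)\,|v-v'|^2\,d(f_t\otimes f_t)\,dt\le\int|v|^2\,df_0,
\end{equation}
and
\begin{multline}\label{weak2}
\int\psi_0\,df_0+\int_0^T\int(\partial_t\psi+v\cdot\nabla_x\psi)\,df_t\,dt\\
=\frac12\int_0^T\int_{\RR^{4d}\setminus\Delta}(\nabla_v\psi-\nabla_v\psi')\cdot D^2W(x-x')(v-v')\,d(f_t\otimes f_t)\,dt
\end{multline}
for every $\psi\in C^1_c([0,T)\times\RR^{2d})$ such that $\nabla_v\psi_t$ is Lipschitz in $(x,v)$, uniformly in $t$. We call such $\psi$ admissible.
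\end{defi}

Since $\phi(0)=+\infty$, inequality \eqref{energy} includes the statement that the collision set $\{x=x',\ v\ne v'\}$ is negligible for $d(f_t\otimes f_t)\,dt$.

\begin{defi}[Solutions of \eqref{first}]\label{D1}
A narrowly continuous curve $\boldsymbol\mu=(\mu_t)_{t\in[0,T]}$ of probability measures on $\RR^{2d}$, with $\mu_0\in\cP_2$ and $x$-marginals $\rho_t$, solves \eqref{first} if $\int_0^T\int|x|^{1-\alpha}\,d\mu_t\,dt<\infty$ and
\begin{equation}\label{weak1}
\int\eta_0\,d\mu_0+\int_0^T\int\big(\partial_t\eta+(\omega-\nabla W*\rho_t(x))\cdot\nabla_x\eta\big)\,d\mu_t\,dt=0
\end{equation}
for every $\eta\in C^1_b([0,T]\times\RR^{2d})$ that vanishes for $t$ near $T$.
\end{defi}

\subsection{Trajectories of the first-order equation}

\begin{lem}\label{L-paths}
Let $\boldsymbol\mu$ solve \eqref{first}. There are a random vector $\omega$ and a random path $X\in C^1([0,T];\RR^d)$ such that, for every $t\in[0,T]$, the pair $(X_t,\omega)$ has law $\mu_t$ and
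\begin{equation}\label{ode}
V_t:=\dot X_t=\omega-\EE'\,\nabla W(X_t-X_t').
\end{equation}
Here $(X',\omega')$ is an independent copy of $(X,\omega)$, and $\EE'$ averages over this copy only. Moreover,
\begin{equation}\label{Lambda}
\sup_{t\in[0,T]}(|X_t|+|V_t|)\lesssim\Lambda:=1+|X_0|+|\omega|,\qquad \EE\Lambda^2<\infty .
\end{equation}
\end{lem}

\begin{proof}
The function $m(t):=\int|x|^{1-\alpha}\,d\rho_t$ is integrable, and
\[
|\omega-\nabla W*\rho_t(x)|\lesssim 1+|x|+|\omega|+m(t).
\]
Thus Theorem \ref{T-super} applies to the field $(\omega-\nabla W*\rho_t(x),0)$. It gives absolutely continuous paths $(X_t,\omega)$, with laws $\mu_t$, that satisfy \eqref{ode} for a.e. $t$. Gr\"onwall's lemma yields $\sup_t|X_t|\lesssim\Lambda$, and $\EE\Lambda^2<\infty$ because $\mu_0\in\cP_2$. Hence the right-hand side of \eqref{ode} is $\lesssim\Lambda$, and it is continuous in $t$ by dominated convergence. So $X$ is $C^1$ and \eqref{ode} holds for all $t$.
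\end{proof}

\section{Energy estimate for difference quotients}\label{S-energy}

Let $X$ be as in Lemma \ref{L-paths}, let $\EE$ denote the expectation over both copies, and put
\[
Y_t:=X_t-X_t',\qquad Q_t:=\Phi(Y_t).
\]
For a path $Z$ and $0\le t\le T-h$, write $\delta_hZ_t:=(Z_{t+h}-Z_t)/h$. By \eqref{Lambda}, $|\delta_hX_t|\lesssim\Lambda$.

\begin{lem}[Exact alignment law]\label{L-identity}
Let $\psi$ be admissible, or let $\psi=|v|^2$. Set
\[
I^h_t:=\big(\nabla_v\psi_t(X_t,\delta_hX_t)-\nabla_v\psi_t(X'_t,\delta_hX'_t)\big)\cdot\delta_h[\nabla W(Y)]_t .
\]
Then, for $0<h<T$,
\begin{equation}\label{identity}
\Big[\EE\,\psi_t(X_t,\delta_hX_t)\Big]_{t=0}^{t=T-h}
=\int_0^{T-h}\EE\,(\partial_t\psi_t+V_t\cdot\nabla_x\psi_t)(X_t,\delta_hX_t)\,dt-\frac12\int_0^{T-h}\EE I^h_t\,dt .
\end{equation}
\end{lem}

\begin{proof}
Since $\omega$ does not depend on time, \eqref{ode} gives
\[
\frac{d}{dt}\delta_hX_t=\delta_hV_t=-\EE'\,\delta_h[\nabla W(Y)]_t .
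\]
Apply the chain rule to $\psi_t(X_t,\delta_hX_t)$, integrate in time and take expectations. For fixed $h$ all terms are integrable, by \eqref{Lambda}. Exchanging the two copies reverses the sign of $\nabla W(Y)$, so the term containing $\nabla_v\psi$ equals $-\frac12\EE I^h_t$.
\end{proof}

\begin{lem}[Energy estimate]\label{L-energy}
Almost surely $Q\in H^1(0,T)$, and $M_t:=\sup_{0<h\le T-t}|\delta_hQ_t|$ satisfies $\EE\int_0^TM_t^2\,dt<\infty$.
\end{lem}

\begin{proof}
For $\psi=|v|^2$ we have $\frac12I^h=\delta_hY\cdot\delta_h[\nabla W(Y)]$, which is $\gtrsim|\delta_hQ|^2$ by Lemma \ref{L-W}(i). Thus \eqref{identity} gives
\[
\EE\int_0^{T-h}|\delta_hQ_t|^2\,dt\lesssim\EE|\delta_hX_0|^2\lesssim1 .
\]
By Fatou's lemma, $N:=\liminf_{n\to\infty}\int_0^{T-1/n}|\delta_{1/n}Q_t|^2\,dt$ has finite expectation. If $N<\infty$, a subsequence of these quotients converges weakly in $L^2$, and its limit is the distributional derivative of $Q$. Hence $Q\in H^1(0,T)$ and $\int_0^T|\dot Q|^2\,dt\le N$. Since $\delta_hQ_t$ is the mean of $\dot Q$ over $[t,t+h]$, the Hardy-Littlewood maximal inequality in $L^2(\RR)$ gives $\int_0^TM_t^2\,dt\lesssim N$.
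\end{proof}

\section{Proof of the main theorem}\label{S-proof}

\subsection{From the first-order to the second-order equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{ode}, $f_t$ is the law of $(X_t,V_t)$. So $\boldsymbol f$ is narrowly continuous, and its second moments are bounded by \eqref{Lambda}. We let $h\to0$ in \eqref{identity}.

As $X$ is $C^1$, we have $\delta_hX_t\to V_t$ uniformly in $t$ along each path. By \eqref{Lambda} and dominated convergence, we can pass to the limit in every term that does not involve $I^h$. For $I^h$, the Lipschitz continuity of $\nabla_v\psi$ and Lemma \ref{L-W}(i),(ii) give
\begin{equation}\label{dom}
|I^h_t|\lesssim(|Y_t|+|\delta_hY_t|)\,\big|\delta_h[\nabla W(Y)]_t\big|\lesssim|Q_t|\,|\delta_hQ_t|+|\delta_hQ_t|^2 .
\end{equation}
Hence $|I^h|\lesssim|Q|^2+M^2$, which is integrable by \eqref{Lambda} and Lemma \ref{L-energy}.

It remains to find the pointwise limit. If $Y_t\ne0$, then
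\[
I^h_t\longrightarrow\big(\nabla_v\psi_t(X_t,V_t)-\nabla_v\psi_t(X'_t,V'_t)\big)\cdot D^2W(Y_t)(V_t-V_t').
\]
The paths $Y$ and $Q$ have the same zeros, and only countably many of these are isolated. At a non-isolated zero of a function, its derivative vanishes if it exists. Therefore, almost surely, $\dot Y_t=\dot Q_t=0$ for a.e. $t$ such that $Y_t=0$. The equality $\dot Y_t=0$ shows that the collision set is negligible. The equality $\dot Q_t=0$ and \eqref{dom} show that $I^h_t\to0$ at these times. By dominated convergence,
\[
\int_0^{T-h}\EE I^h_t\,dt\longrightarrow\int_0^T\int_{\RR^{4d}\setminus\Delta}(\nabla_v\psi-\nabla_v\psi')\cdot D^2W(x-x')(v-v')\,d(f_t\otimes f_t)\,dt .
\]
For admissible $\psi$, the limit of \eqref{identity} is therefore \eqref{weak2}. For $\psi=|v|^2$ it is
\[
\int|v|^2\,df_T+\int_0^T\int_{\RR^{4d}\setminus\Delta}(v-v')\cdot D^2W(x-x')(v-v')\,d(f_t\otimes f_t)\,dt=\int|v|^2\,df_0 ,
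\]
and \eqref{energy} follows from Lemma \ref{L-W}(iv).
\end{proof}

\subsection{From the second-order to the first-order equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $y=x-x'$ and $w=v-v'$, and let $\lambda$ be the restriction of $d(f_t\otimes f_t)\,dt$ to $\{y\ne0\}$. By Definition \ref{D2}, $w=0$ a.e. on $\{y=0\}$. So the last integral in \eqref{weak2} is an integral against $\lambda$. By the same definition,
\[
\Theta:=\phi(|y|)\,(|y|^2+|w|^2)\in L^1(\lambda).
\]
Put $B_t:=\nabla W*\rho_t$ and $B^\eps_t:=\nabla W_\eps*\rho_t$ for $\eps>0$.

\step{1}{Regularity of $B^\eps$.}
Let $g\in C^2_c(\RR^{2d})$. Take $\psi=\zeta(s)g$ in \eqref{weak2}, with $\zeta$ approximating the indicator function of $[0,t]$. By narrow continuity, for every $t\in[0,T]$,
\begin{equation}\label{g}
\Big|\int g\,df_t-\int g\,df_0-\int_0^t\int v\cdot\nabla_xg\,df_s\,ds\Big|\le C_\alpha\Lip(\nabla_vg)\int\Theta\,d\lambda .
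\end{equation}
Fix $\chi\in C_c^\infty(\RR^{2d};[0,1])$ equal to $1$ near the origin, and let $R\to\infty$ in the following two choices of $g$.

For $g=|v|^2\chi(x/R^3,v/R)$, both $v\cdot\nabla_xg$ and $\Lip(\nabla_vg)$ stay bounded. Fatou's lemma gives $\sup_t\int|v|^2\,df_t<\infty$.

For $g=k(x)\chi(x/R,v/R)$, where $k$ is smooth with bounded gradient, we have $\Lip(\nabla_vg)\lesssim1/R$ and $|v\cdot\nabla_xg|\lesssim|v|$. Hence
\[
\int k\,d\rho_t-\int k\,d\rho_0=\int_0^t\int v\cdot\nabla k\,df_s\,ds .
\]
Taking for $k$ the components of a translate of $\nabla W_\eps$, we find
\[
\partial_tB^\eps_t(x)=-\int D^2W_\eps(x-x')v'\,df_t(x',v'),\qquad D_xB^\eps_t=D^2W_\eps*\rho_t .
\]
Both expressions are bounded and continuous in $(t,x)$, because $D^2W_\eps$ is bounded and Lipschitz, and $\boldsymbol f$ is narrowly continuous with bounded second moments. Thus $B^\eps$ is $C^1$, and
\begin{equation}\label{transport}
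(\partial_t+v\cdot\nabla_x)B^\eps_t(x)=\int D^2W_\eps(y)\,w\,df_t(x',v').
\end{equation}
By Lemma \ref{L-W}(iv), $B^\eps\to B$ uniformly. In particular $B$ is continuous in $(t,x)$, so $\boldsymbol\mu$ is narrowly continuous. Its second moments are bounded, since $|B_t(x)|\lesssim1+|x|$.

\step{2}{The change of variables.}
Let $\eta\in C^\infty_c([0,T)\times\RR^{2d})$. By Step 1, $\psi_t(x,v):=\eta_t(x,v+B^\eps_t(x))$ is admissible. Set $G_\eps:=\nabla_v\psi=\nabla_\omega\eta_t(x,v+B^\eps_t(x))$. Insert $\psi$ in \eqref{weak2}, use \eqref{transport}, and symmetrize the resulting term by exchanging $(x,v)$ and $(x',v')$. This gives
\begin{equation}\label{commutator}
\int\eta_0\,df_0+\int_0^T\int(\partial_t\eta+v\cdot\nabla_x\eta)\,df_t\,dt
=\frac12\int(G_\eps-G_\eps')\cdot(D^2W-D^2W_\eps)(y)\,w\,d\lambda,
\end{equation}
where $\eta$ and its derivatives are evaluated at $(x,v+B^\eps_t(x))$. As $\eps\to0$, the left-hand side tends to the left-hand side of \eqref{weak1}. The integrand on the right tends to $0$ pointwise, so we only have to dominate it.

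Let $\xi:=\omega-\omega'=w+B_t(x)-B_t(x')$. Apply Lemma \ref{L-W}(i),(iii) at the points $x-z$ and $x'-z$, and integrate against $d\rho_t(z)$. After dividing the first inequality by $|y|$, we get
\begin{equation}\label{B}
|B^\eps_t(x)-B^\eps_t(x')|\lesssim|B_t(x)-B_t(x')|=|\xi-w|\lesssim|y|^{1-\alpha}.
\end{equation}
Therefore $|G_\eps-G_\eps'|\lesssim|y|+|w|+|\xi|$, and by Lemma \ref{L-W}(iv) the integrand is
\[
\lesssim\Theta+\phi(|y|)\,|w|\,|\xi| .
\]
If $|\xi|\le2|w|$, the last term is at most $2\Theta$. Otherwise $0<|\xi|\le2|\xi-w|\lesssim|y|^{1-\alpha}$ by \eqref{B}, and so
\[
\phi(|y|)\,|w|\,|\xi|\lesssim|\xi|^{2-\frac{\alpha}{1-\alpha}}=|\xi|^p .
\]
By \eqref{cond}, this is integrable over $\{\xi\neq0\}$. The right-hand side of \eqref{commutator} thus tends to $0$, which proves \eqref{weak1} for $\eta\in C_c^\infty([0,T)\times\RR^{2d})$.

Since $\int|\omega-B_t(x)|\,d\mu_t=\int|v|\,df_t$ is bounded, truncation and mollification extend \eqref{weak1} to all test functions of Definition \ref{D1}. Test functions that do not depend on $x$, together with narrow continuity, show that the $\omega$-marginal of $\mu_t$ is constant in time.
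\end{proof}

\appendix

\section{Inequalities for the potential}

Estimates of the following kind are well known, see for instance \cite{AF}. We include the proof.

\begin{lem}\label{L-W}
For $y,z\in\RR^d$ and $\eps\ge0$, with constants depending only on $\alpha$:
\begin{enumerate}[label=(\roman*)]
\item $|y-z|\,|\nabla W_\eps(y)-\nabla W_\eps(z)|\lesssim|\Phi(y)-\Phi(z)|^2\lesssim(y-z)\cdot(\nabla W(y)-\nabla W(z))$;
\item $|y|\,|\nabla W(y)-\nabla W(z)|\lesssim|\Phi(y)|\,|\Phi(y)-\Phi(z)|$;
\item $|\nabla W(y)-\nabla W(z)|\lesssim|y-z|^{1-\alpha}$;
\item $|\nabla W_\eps-\nabla W|\lesssim\eps^{1-\alpha}$, and for $y\neq0$ we have $|D^2W_\eps(y)|\lesssim\phi(|y|)$ and $D^2W(y)\ge\phi(|y|)I_d$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\beta\in(0,1)$ let $P_{\beta,\eps}(y):=(|y|^2+\eps^2)^{-\beta/2}y$, so that $(1-\alpha)\nabla W_\eps=P_{\alpha,\eps}$ and $\Phi=P_{\alpha/2,0}$. The Jacobian of $P_{\beta,\eps}$ is symmetric, with eigenvalues between $1-\beta$ and $1$ times $(|y|^2+\eps^2)^{-\beta/2}$. This gives the bounds on the Hessians in (iv). The first bound in (iv) follows by scaling, since $P_{\alpha,1}-P_{\alpha,0}$ is continuous and vanishes at infinity.

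Let $y\ne z$ and $r:=|y|+|z|$. For $\theta\in[0,1]$ we have
\[
r\,\big|\theta-|y|/r\big|\le|(1-\theta)y+\theta z|\le r .
\]
Integrating the Jacobian along this segment, we obtain
\begin{align*}
|P_{\beta,\eps}(y)-P_{\beta,\eps}(z)|&\le\tfrac{2}{1-\beta}\,r^{-\beta}|y-z|,\\
(y-z)\cdot(P_{\beta,0}(y)-P_{\beta,0}(z))&\ge(1-\beta)\,r^{-\beta}|y-z|^2 .
\end{align*}
With $\beta=\alpha/2$, these show that $|\Phi(y)-\Phi(z)|$ is comparable to $r^{-\alpha/2}|y-z|$. With $\beta=\alpha$ they then give (i). They give (ii) because $|y|r^{-\alpha/2}\le|\Phi(y)|$, and (iii) because $r\ge|y-z|$.
\end{proof}

\section{The superposition principle}

The following is \cite[Theorem 3.4]{AC}. It concerns linear continuity equations and requires no regularity of the field.

\begin{theo}\label{T-super}
Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures on $\RR^n$ that solves $\partial_t\mu+\divop(c\,\mu)=0$ in the sense of distributions, where $c$ is a Borel vector field with
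\[
\int_0^T\int_{\RR^n}\frac{|c_t(z)|}{1+|z|}\,d\mu_t(z)\,dt<\infty .
\]
Then there is a probability measure on $C([0,T];\RR^n)$, concentrated on absolutely continuous paths with $\dot Z_t=c_t(Z_t)$ for a.e. $t$, under which $Z_t$ has law $\mu_t$ for every $t\in[0,T]$.
\end{theo}

\end{document}
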